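\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\br}{\boldsymbol{\rho}}
\begin{document}

\title{\itshape Optimal Conveyor Designs for Penning Ion Trap Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe Penning trap arrays in which a two-dimensional register of ions can be carried across the magnetic field along any path and at any speed. Each ion stays in an unchanging quadrupole well whose anharmonic terms vanish up to a chosen order $k\geq2$. The first design uses two planes of pad electrodes and $2k$ independent signals, however large the array. We prove that no electrode structure with bounded voltages can do this with fewer. A second design has a single electrode plane and gives motion in three dimensions with $4k$ signals. We then find the shortest transfer time for a given electric field, which yields a lower bound on the voltage for every pad layout. An explicit four-signal trap needs at most 2.7 times this voltage, plus a trapping term. For ideal electrodes it moves a $^9$Be$^+$ ion by 600\,$\mu$m in 98\,ns, half a cyclotron period, using at most 12.5\,V and with an excitation probability below $1.1\times10^{-4}$. All results are analytic.
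\end{abstract}

\section{Introduction}

A Penning trap holds an ion with a uniform magnetic field and an electrostatic quadrupole. Since the magnetic field is the same everywhere, a trap can be formed wherever the electrodes can place the quadrupole. This makes arrays of small Penning traps attractive for quantum information processing (QIP) \cite{Jain20}. Such an array needs a way of moving ions across the magnetic field that is fast, leaves the ions cold and uses few voltage sources.

Castrej\'on-Pita {\it et al.}\ \cite{CP} proposed an array formed between two planes of pad electrodes. Their trapping potential is replaced for one cyclotron period by a nearly uniform electric field, and the ion `hops' to the next site along a cycloid. Crick {\it et al.}\ \cite{Crick} realised the hop with ion clouds and obtained round-trip efficiencies of up to 75\%. Their simulations showed that an ion which does not start exactly at rest at the trap centre gains energy. Pixel electrodes that allow more general positioning were studied by Hellwig {\it et al.}\ \cite{Hellwig}. Jain {\it et al.}\ \cite{Jain24} have since moved a single cold ion across the field without detectable excitation. That transport was adiabatic, taking about 300\,$\mu$s for 30\,$\mu$m.

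In principle speed need not cause excitation. If the well is translated rigidly and a suitable uniform field is added, the wave function is carried along unchanged \cite{Torr}. Masuda and Nakamura \cite{MN} showed this for a charge in a magnetic field. The difficulty is to produce such a potential with fixed electrodes. The usual method is numerical, with one linear constraint for each Taylor coefficient that is to be controlled \cite{Blakestad,Conta}. The limit that a maximum voltage sets on the transport time has been studied for a particular segmented radiofrequency trap \cite{Furst}.

The number of sources can be kept fixed by wiring the electrodes periodically, as is done in radiofrequency arrays \cite{Holz,Delaney}. The closest design to ours is the conveyor for electrons in silicon proposed by N\'emeth {\it et al.}\ \cite{Nemeth}, in which each pixel receives the sum of a row sinusoid and a column sinusoid. We use the same row-plus-column idea. With pixels of finite size, however, sinusoidal voltages preserve the well only approximately, and they leave its anharmonicity uncancelled.

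In this paper we show that pads of finite size can hold the well exactly fixed, to any order $k$ and along any path, with $2k$ signals. We also show that $2k$ is the minimum. We then obtain the speed limit for transport across the field, of which the hop of \cite{CP} is one case, and bound the motional excitation in the full potential of the electrodes. To our knowledge the exact constructions, the minimum signal count and the layout-independent voltage limit are new. Throughout we use the gapless-plane model of the electrodes \cite{Wesenberg}, treat the fields as quasi-static, and neglect noise and image charges.

\section{The pad conveyor}

Consider an ion of mass $m$ and charge $q>0$ in a field ${\bf B}=B\hat{\bf z}$, with cyclotron frequency $\omega_c=qB/m$. In terms of the displacement $\br=(\xi,\eta,\zeta)$ from the trap centre, the ideal well is
\begin{equation}
\Phi_0(\br)=\kappa\left(\zeta^2-\frac{\xi^2+\eta^2}{2}\right),\qquad \kappa=\frac{m\omega_z^2}{2q},
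\end{equation}
with $0<\omega_z<\omega_c/\sqrt2$. To follow a path ${\bf R}(t)$ in the plane $z=0$, the ion must feel the field
\begin{equation}
{\bf E}(t)=\frac mq\ddot{\bf R}-\dot{\bf R}\times{\bf B}.\label{field}
\end{equation}
As the path is arbitrary, any in-plane field may be required at any point. We therefore ask for the potential
\begin{equation}
\phi({\bf R}+\br)={\rm const}-{\bf E}\cdot\br+\Phi_0(\br)+O(|\br|^{k+1}).\label{goal}
\end{equation}

Suppose the electrodes are driven through a fixed linear network by $N$ independent signals $s_n$, so that $\phi=\sum_ns_n\phi_n$, possibly plus a static potential. Each $\phi_n$ is bounded, and is harmonic near the plane $z=0$. We call the structure a {\em conveyor of order $k$} if Eq.~(\ref{goal}) can be met for all ${\bf R}$ and ${\bf E}$ in this plane, with signals that stay bounded as ${\bf R}$ varies at fixed ${\bf E}$. Boundedness expresses scalability, since the voltages must not grow with the size of the array.

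Even with mirror symmetry in $z$, Eq.~(\ref{goal}) prescribes $k(k+3)/2$ Taylor coefficients. The result of this section is that {\em for every $k\geq2$ the least number of signals in a conveyor of order $k$ is exactly $2k$.}

Our design has identical grids of rectangular pads on the planes $z=\pm h$, repeated with period $L$ in $x$ and $y$. The pads in column $j$ and row $l$ are held at the voltage $a_j+b_l$. By superposition,
\begin{equation}
\phi=f(x,z)+\tilde f(y,z),\label{sep}
\end{equation}
where $f$ is the potential of infinite strips at the voltages $a_j$, and $\tilde f$ is that of perpendicular strips at the voltages $b_l$.

The function $f$ is harmonic and even in $z$. It is thus the real part of an analytic function of $w=x+iz$ whose derivative on the real axis is $g(x)=\partial_xf(x,0)$. Suppose that at the coordinate $X$ of the ion
\begin{equation}
g(X)=-E_x,\qquad g'(X)=-\kappa,\qquad g^{(n)}(X)=0\quad(2\leq n\leq k-1).\label{cond}
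\end{equation}
Then $f={\rm const}-E_x\xi+\kappa(\zeta^2-\xi^2)/2$ up to order $k$. Adding the same expression for $\tilde f$ gives Eq.~(\ref{goal}). It remains to show that the $k$ conditions (\ref{cond}) can be met by $k$ signals at {\em every} $X$, so that the voltages never become singular.

\subsection{Even orders}

Let $k$ be even, and divide each period into $k+1$ strips of arbitrary widths. The edges are at $x_j$, and the voltage steps there are $c_j=a_j-a_{j-1}$. The steps sum to zero, so grounding one strip leaves $k$ signals.

A single step from $-1/2$ to $1/2$ at $x=0$ on both planes produces the potential
\begin{equation}
U(x,z)=\frac1\pi\arctan\frac{\sinh(\pi x/2h)}{\cos(\pi z/2h)}.\label{step}
\end{equation}
Differentiating at $z=0$ and summing over the edges gives
\begin{equation}
g(w)=\frac1{2h}\sum_jc_j\sum_{l=-\infty}^{\infty}\sech\frac{\pi(w-x_j-lL)}{2h}.\label{g}
\end{equation}
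This function is meromorphic, with $g(w+L)=g(w)$ and $g(w+2ih)=-g(w)$. In a cell of sides $L$ and $2ih$ its only poles are simple ones, at those $x_j+ih$ for which $c_j\neq0$.

Assume that the $c_j$ are not all zero, so that $g\not\equiv0$. Since $g'/g$ is doubly periodic, its integral around a cell vanishes, and $g$ has as many zeros as poles. It therefore has at most $k+1$ real zeros per period, counted with multiplicity.

Now suppose that $g,g',\dots,g^{(k-1)}$ all vanish at $X$. This accounts for $k$ zeros. As the derivative of a non-constant periodic function, $g$ changes sign at least twice per period. Each change of sign is a zero of odd multiplicity. Because $k$ is even, each adds at least one to the count, whether it lies at $X$ or elsewhere. We obtain $k+2$ zeros, which is impossible.

The linear map from the $k$ signals to $(g,\dots,g^{(k-1)})(X)$ is therefore invertible at every $X$. Its inverse is smooth and periodic in $X$, and hence bounded. The rows and columns together form a conveyor of order $k$ with $2k$ signals, for any pad widths and any ratio $h/L$. For example, a cell of $3\times3$ pads with four signals keeps the trap frequencies constant. A cell of $5\times5$ pads with eight signals also removes all cubic and quartic terms.

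The same count allows relative motion. With $Mk+1$ strips per period, zeros of order $k$ at $M$ distinct points would force $Mk+2$ zeros, again too many. Hence $2Mk$ signals steer $M$ wells per cell along independent paths, provided that no two wells ever share an $x$ or a $y$ coordinate modulo $L$.

\subsection{The four-signal trap}\label{four}

A variant with $k=2$ can be solved in closed form. Take square pads of side $h$, with $L=4h$. Starting from $x=0$, give the four strips the voltages
\[
\alpha-\beta,\qquad\alpha+\beta,\qquad-\alpha+\beta,\qquad-\alpha-\beta.
\]
This is the sum of two square waves, of amplitudes $\alpha$ and $\beta$, offset by $h$. By Eq.~(\ref{g}) the first contributes $\alpha/h$ times
\begin{equation}
\sum_l(-1)^l\sech\frac{\pi(w-2lh)}{2h}=\Gamma\cn\frac{Kw}{h},\qquad\Gamma=\frac{\sqrt2K}{\pi}=0.8346\ldots
\end{equation}
Here the Jacobi functions have modulus $1/\sqrt2$ and quarter period $K=1.8540\ldots$ \cite{WW}. To verify the identity, note that both sides change sign under shifts by $2h$ and by $2ih$. Up to these shifts each has a single simple pole, at $ih$, with residue $-2ih/\pi$. Their difference is therefore constant, and the sign change makes it zero.

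With $u=KX/h$ and $\cn(u-K)=\sn u/(\sqrt2\dn u)$, we have
\[
g(X)=\frac\Gamma h\left(\alpha\cn u+\frac{\beta\sn u}{\sqrt2\dn u}\right),\qquad
g'(X)=\frac{\Gamma K}{h^2}\left(-\alpha\sn u\dn u+\frac{\beta\cn u}{\sqrt2\dn^2u}\right).
\]
The solution of Eq.~(\ref{cond}) is
\begin{equation}
\alpha=\frac1\Delta\left(P\frac{\cn u}{\dn^2u}-Q\frac{\sn u}{\dn u}\right),\qquad
\beta=\frac{\sqrt2}\Delta\left(P\sn u\dn u+Q\cn u\right),\label{wave}
\end{equation}
where $P=-hE_x/\Gamma$, $Q=-\kappa h^2/(\Gamma K)$ and $\Delta=\sn^2u+\cn^2u/\dn^2u$. The row signals $\tilde\alpha,\tilde\beta$ follow on replacing $X,E_x$ by $Y,E_y$. Equations (\ref{field}) and (\ref{wave}) give the waveforms for any path.

To bound them, put $\delta=\dn^2u\in[\frac12,1]$. Then $\sn^2u=2-2\delta$, $\cn^2u=2\delta-1$ and $\Delta=4-2\delta-1/\delta\geq1$. The sums of the squared coefficients of $P$ and of $Q$ in Eq.~(\ref{wave}) are, respectively,
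\[
\frac{6\Delta-\Delta^2-4}{\Delta^2}=\frac54-\left(\frac2\Delta-\frac32\right)^2\leq\frac54,
\qquad\frac{4-2\Delta}{\Delta^2}\leq2.
\]
The Cauchy--Schwarz inequality gives $|\alpha|+|\beta|\leq\sqrt{5/2}\,|P|+2|Q|$. Adding the rows and using $|E_x|+|E_y|\leq\sqrt2|{\bf E}|$, we find that no pad voltage exceeds
\begin{equation}
|\alpha|+|\beta|+|\tilde\alpha|+|\tilde\beta|\leq\frac{\sqrt5}{\Gamma}h|{\bf E}|+\frac{4\kappa h^2}{\Gamma K}\leq2.7\,h|{\bf E}|+2.6\,\kappa h^2\label{volt}
\end{equation}
in magnitude.

\subsection{Odd orders}

Let $k=2p+1\geq3$. We need $k$ voltage patterns whose functions $g$ have a Wronskian that never vanishes. The components of
\[
{\bf t}(\vartheta)=(1,\cos\vartheta,\sin\vartheta,\dots,\cos p\vartheta,\sin p\vartheta)
\]
have a constant non-zero Wronskian, but the first is not the derivative of a periodic potential. To remedy this, let $\Omega(\vartheta)$ rotate the first two components through the angle $\vartheta$. Set $\boldsymbol\gamma(\vartheta)=\Omega(\vartheta){\bf t}(J\vartheta)$, with an integer $J\geq2$. Every component of $\boldsymbol\gamma$ is a trigonometric polynomial of zero mean. Also, uniformly in $\vartheta$,
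\[
\boldsymbol\gamma^{(n)}(\vartheta)=J^n\left[\Omega(\vartheta){\bf t}^{(n)}(J\vartheta)+O(1/J)\right],
\]
so for large $J$ the Wronskian of $\boldsymbol\gamma$ has no zeros.

Fix such a $J$, put $\vartheta=2\pi x/L$ and integrate each component to obtain a periodic midplane potential. Each Fourier term $e^{i\nu x}$ is produced by the voltage $\cosh(\nu h)e^{i\nu x}$ on the two planes. Finally, approximate these smooth voltage patterns uniformly by narrow strips. By the maximum principle and the interior derivative estimates for harmonic functions, the midplane derivatives up to order $k$ converge uniformly. For sufficiently narrow strips the Wronskian therefore still has no zeros. Equation (\ref{cond}) then has an exact, bounded solution, and $2k$ signals again suffice.

\subsection{The least number of signals}

We now show that a conveyor of order $k$ has $N\geq2k$, whatever the shape of its electrodes. Neither periodicity nor Eq.~(\ref{sep}) is assumed. The idea is that with fewer signals we could construct a map of the plane which moves each point a bounded distance and yet has an image of zero area. The local step uses osculating spaces, in the manner of classical projective geometry \cite{GH}.

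Let ${\bf r}=(x,y)$, and let ${\bf f}({\bf r})=(\phi_1,\dots,\phi_N)$ be the potentials on $z=0$. These are bounded and real analytic. Put ${\bf F}=(x,y,{\bf f})\in\mathbb R^{N+2}$. Let $O_j({\bf r})$ be the span of the partial derivatives of ${\bf F}$ of orders $1$ to $j$. Its largest dimension, $n_j$, is attained on a dense open set, and $n_1=2$.

Subtract the signals that satisfy Eq.~(\ref{goal}) for ${\bf E}=0$ from those for ${\bf E}=-\hat{\bf x}$, and then from those for ${\bf E}=-\hat{\bf y}$. This gives bounded vectors ${\bf a}({\bf r})$ and ${\bf b}({\bf r})$ such that
\begin{equation}
(1,0,-{\bf a})\perp O_j({\bf r}),\qquad(0,1,-{\bf b})\perp O_j({\bf r})\label{perp}
\end{equation}
for all $j\leq k$. Thus $n_k\leq N$. Suppose that $N<2k$. Then $n_j-n_{j-1}\leq1$ for some $j$ with $2\leq j\leq k$, which we now fix.

Work near a point where $O_{j-1}$ and $O_j$ both have their largest dimensions. We claim that $O_j$ is constant along a family of curves. Note first that any first derivative of a smooth vector field lying in $O_{j-1}$ lies in $O_j$. If $n_j=n_{j-1}$, this shows that the operator ${\cal D}=\partial_y$ maps fields in $O_j$ to fields in $O_j$.

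If $n_j=n_{j-1}+1$, then $O_j$ is spanned by $O_{j-1}$ and one derivative ${\bf w}$ of ${\bf F}$ of order $j$. Exchanging $x$ and $y$ if necessary, write ${\bf w}=\partial_x{\bf v}$, where ${\bf v}$ is a derivative of order $j-1$. Then $\partial_y{\bf v}=\lambda{\bf w}+{\bf u}$, with $\lambda$ smooth and ${\bf u}$ a smooth field in $O_{j-1}$. For ${\cal D}=\partial_y-\lambda\partial_x$ we find
\[
{\cal D}{\bf w}=\partial_x(\lambda{\bf w}+{\bf u})-\lambda\partial_x{\bf w}=(\partial_x\lambda){\bf w}+\partial_x{\bf u}\in O_j.
\]
In either case a basis of $O_j$ obeys a closed linear differential equation along the integral curves of ${\cal D}$. Its span is constant along these curves, as claimed.

Now replace ${\bf a}$ and ${\bf b}$ by the shortest vectors that satisfy Eq.~(\ref{perp}) for this $j$. They are still bounded. They depend only on $O_j({\bf r})$, so ${\cal D}{\bf a}={\cal D}{\bf b}=0$. Define
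\begin{equation}
{\bf G}({\bf r})=(x-{\bf a}\cdot{\bf f},\;y-{\bf b}\cdot{\bf f}).
\end{equation}
Then $|{\bf G}({\bf r})-{\bf r}|\leq C_0$ for some constant $C_0$. Since ${\cal D}{\bf F}\in O_j$, Eq.~(\ref{perp}) gives ${\cal D}{\bf G}=0$. The Jacobian determinant of ${\bf G}$ therefore vanishes on a dense open set.

We must allow for points where ${\bf G}$ is discontinuous. Equation (\ref{perp}) is a consistent linear system for ${\bf a}$ with analytic coefficients. Keep a maximal set of generically independent equations, $W{\bf a}={\bf c}$. On the dense open set where $\det WW^T\neq0$, the shortest solution is $W^T(WW^T)^{-1}{\bf c}$. The same holds for ${\bf b}$, so the components of ${\bf G}$ are quotients of analytic functions on the plane.

We apply the resolution theorem for real analytic plane curves \cite{BM}. It states that, over a compact region, finitely many point blow-ups turn any finite set of non-zero analytic functions simultaneously into monomials times non-vanishing factors, in suitable local coordinates. Take a closed disc about the origin, of radius greater than $C_0+1$, with no blow-up centre on its rim. We obtain a compact surface $S$ and an analytic map $\varpi$ from $S$ onto the disc, which is one-to-one except over finitely many points. A bounded quotient of monomials is a monomial. Hence ${\bf G}\circ\varpi$ extends analytically to all of $S$, and by continuity its Jacobian vanishes everywhere.

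The straight-line homotopy from $\varpi$ to ${\bf G}\circ\varpi$ moves image points by at most $C_0$. It therefore keeps the boundary of $S$ outside the unit disc. Over the unit disc $\varpi$ has degree one modulo 2, and this degree is unchanged by such a homotopy \cite{Milnor}. The image of ${\bf G}\circ\varpi$ must then contain the unit disc. By Sard's theorem, however, this image has zero area. The contradiction proves that $N\geq2k$.

\section{The single-plate and wire conveyors}

Optical access is better if one electrode plane is removed. Put the remaining plane at $z=0$, with the ion at any height $z>0$, and keep the voltages $a_j+b_l$. Equation (\ref{sep}) still holds, with $f={\rm Re}\,\Psi(w)$. Without mirror symmetry we must prescribe $k$ complex derivatives of $\Psi$.

A unit step at $x_j$ gives the potential $1-\pi^{-1}\arg(w-x_j)$. Summing over the edges,
\begin{equation}
\Psi'(w)=\frac iL\sum_jc_j\cot\frac{\pi(w-x_j)}L,\qquad\sum_jc_j=0.\label{cot}
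\end{equation}
Take $2k+1$ strips per period, with the $c_j$ not all zero. The sum is a non-zero rational function of $Z=e^{2\pi iw/L}$ with at most $2k+1$ poles. It vanishes at $Z=0$ and $Z=\infty$, because $\sum_jc_j=0$, and so has at most $2k-1$ other zeros. It is also real for real $w$. A zero of order $k$ at the position $w$ of the ion would thus bring another at $\bar w$, making $2k$ zeros, which is too many.

It follows that the $2k$ free real voltages map invertibly onto the $k$ complex numbers $\Psi'(w),\dots,\Psi^{(k)}(w)$. {\em With $4k$ signals, Eq.~(\ref{goal}) can therefore be met at every point above the plate and for every three-dimensional ${\bf E}$.} The voltages are bounded over any compact range of heights. The magnetic field may also lie along the surface, as in \cite{Jain24}. For ${\bf B}$ along $x$ the required quadrupole is $\kappa(\xi^2-\zeta^2)-\frac12\kappa(\eta^2-\zeta^2)$, which again has the form (\ref{sep}). We have not shown that $4k$ is the minimum for a single plate.

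A neutral periodic grid of line charges $c_j$ gives Eq.~(\ref{cot}) with a different constant prefactor. The same conclusion therefore holds between two crossed grids with $2k+1$ wires per period. This is a moving, periodic form of the wire trap of \cite{CP}. Like the potential given there, it relies on treating each wire as uniformly charged.

\section{`Diabatic' transfer in the pad conveyor}

We return to the two-plane design with one well per cell. The path ${\bf R}(t)$, $0\leq t\leq T$, has continuous velocity and piecewise continuous acceleration, and it begins and ends at rest.

\subsection{The motional state}

The Hamiltonian is $H=\boldsymbol\Pi^2/2m+q\phi$, with $\boldsymbol\Pi={\bf p}-q{\bf A}$ and ${\bf A}({\bf r})={\bf B}\times{\bf r}/2$. Inside the electrodes we continue $f$ and $\tilde f$ by their surface values. Following \cite{Torr,MN}, we pass to the moving frame by writing
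\[
\psi({\bf r},t)=e^{i{\bf p}_0\cdot{\bf r}/\hbar}\chi({\bf r}-{\bf R},t),\qquad{\bf p}_0=m\dot{\bf R}+q{\bf A}({\bf R}).
\]
Up to terms that depend only on time, $\chi$ evolves under
\begin{align}
H'&=\frac{(\boldsymbol\Pi+m\dot{\bf R})^2}{2m}-\dot{\bf R}\cdot{\bf p}+\dot{\bf p}_0\cdot\br+q\phi({\bf R}+\br)\nonumber\\
&=\frac{\boldsymbol\Pi^2}{2m}+(m\ddot{\bf R}-q\dot{\bf R}\times{\bf B})\cdot\br+q\phi({\bf R}+\br)
=H_0+q{\cal R}(\br,t).
\end{align}
Here $H_0=\boldsymbol\Pi^2/2m+q\Phi_0$ describes a stationary ideal trap, and ${\cal R}$ is the remainder in Eq.~(\ref{goal}). For any smooth, rapidly decaying initial state, let $\chi_0(t)=e^{-iH_0t/\hbar}\chi(0)$. Duhamel's formula and unitarity give
\begin{equation}
\epsilon\equiv\|\chi(T)-\chi_0(T)\|\leq\frac q\hbar\int_0^T\|{\cal R}\chi_0(t)\|\,dt.\label{duh}
\end{equation}
The probability that the ion is not found in the state $\chi_0(T)$ is at most $\epsilon^2$.

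We need a bound on ${\cal R}$ that holds everywhere. Let $V_x=\max_j|a_j|$, so that $|f|\leq V_x$, and put $\xi+i\zeta=hse^{i\varphi}$. For $s<1$,
\[
f=d_0+\sum_{n\geq1}{\rm Re}\,(d_ns^ne^{in\varphi}),\qquad|d_0|\leq V_x,\qquad|d_n|\leq\frac{V_x}\pi\int_0^{2\pi}|\cos n\varphi|\,d\varphi=\frac{4V_x}\pi.
\]
For $s\leq1/2$, the part ${\cal R}_x$ of $f$ beyond order $k$ is at most $|d_{k+1}|s^{k+1}+(8V_x/\pi)s^{k+2}$ in magnitude. For all $s\geq1/2$ we bound $f$ and its Taylor polynomial separately:
\[
|{\cal R}_x|\leq2V_x+\frac{4V_x}\pi\sum_{n=1}^ks^n\leq\left(2+\frac4\pi\right)V_x(2s)^{k+2}.
\]
Thus $|{\cal R}_x|\leq V_x(Cs^{k+1}+2^{k+4}s^{k+2})$ for all $s$, with $C=4/\pi$. In the four-signal trap $\cn''=-\cn^3$, so $|d_3|=h^3|g''|/6\leq\Gamma K^2V_x/6$ and we may take $C=0.48$.

The same bounds hold for $\tilde f$, with $V_y=\max_l|b_l|$. If $V_x+V_y\leq V$ throughout the transfer, Eq.~(\ref{duh}) becomes
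\begin{equation}
\epsilon\leq\frac{qVT}\hbar\left(C\mu_{k+1}+2^{k+4}\mu_{k+2}\right).\label{err}
\end{equation}
Here $h^n\mu_n$ is the largest value of $\langle(\xi^2+\zeta^2)^n\rangle^{1/2}$ or $\langle(\eta^2+\zeta^2)^n\rangle^{1/2}$ in the states $\chi_0(t)$. This bound includes all anharmonic orders and makes no assumption of slow motion.

When the axial, cyclotron and magnetron quantum numbers are all zero, the three coordinates are independent Gaussians. The radial variances are $\hbar/(m\sqrt{\omega_c^2-2\omega_z^2})$ and the axial variance is $\hbar/(2m\omega_z)$. If $\sigma^2$ is the larger of the two, then
\begin{equation}
\mu_n\leq\sqrt{2^nn!}\,(\sigma/h)^n.\label{mom}
\end{equation}

\subsection{The shortest transfer time}

Suppose that the radial field at the ion never exceeds $E_0$ in magnitude, but is otherwise arbitrary. With ${\cal Z}=x+iy$ and ${\cal E}=E_x+iE_y$, the equation of motion is
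\[
\ddot{\cal Z}=-i\omega_c\dot{\cal Z}+q{\cal E}/m.
\]
Integrate it once as it stands and once after multiplying by $e^{i\omega_ct}$. An ion starting at rest ends at rest, displaced by $d$, if and only if
\begin{equation}
\int_{-\theta}^\theta{\cal E}\,d\tau=iB\omega_cd,\qquad\int_{-\theta}^\theta{\cal E}e^{i\tau}d\tau=0,\label{moments}
\end{equation}
where $\tau=\omega_c(t-T/2)$ and $\theta=\omega_cT/2$. We choose the axes so that $d>0$ and use the standard duality method for minimum-norm problems \cite{Luen}. Subtracting a real multiple $\lambda$ of the second equation from the first gives
\begin{equation}
d\leq\frac{E_0}{B\omega_c}\Lambda(\theta),\qquad\Lambda(\theta)=\min_{\lambda\in\mathbb R}\int_{-\theta}^\theta|1-\lambda e^{i\tau}|\,d\tau.\label{limit}
\end{equation}

{\em This limit is attained for every $T$.} With the minimising $\lambda$, take
\begin{equation}
{\cal E}=iE_0\frac{1-\lambda e^{-i\tau}}{|1-\lambda e^{i\tau}|}.\label{opt}
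\end{equation}
The second integral in Eq.~(\ref{moments}) is then $iE_0\int(\cos\tau-\lambda+i\sin\tau)/|1-\lambda e^{i\tau}|\,d\tau$. The sine term vanishes by parity. The rest is proportional to the $\lambda$-derivative of the integral in Eq.~(\ref{limit}), which exists by dominated convergence and is zero at the minimum. The ion therefore ends at rest. Since ${\cal E}(1-\lambda e^{i\tau})=iE_0|1-\lambda e^{i\tau}|$, equality holds in Eq.~(\ref{limit}).

The integral is convex in $\lambda$, and its derivative at $\lambda=0$ is $-2\sin\theta$. The optimal field is thus constant exactly when $T$ is a whole number of cyclotron periods, and for one period we recover the hop of \cite{CP}. At other durations the field keeps its magnitude and turns. Using $|1-\lambda e^{i\tau}|\geq|\sin\tau|$ and the trial value $\lambda=1$, we have
\begin{equation}
2(1-\cos\theta)\leq\Lambda(\theta)\leq8\left(1-\cos\frac\theta2\right),\qquad0\leq\theta\leq\pi.\label{Lam}
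\end{equation}
For short times both bounds approach $\theta^2$, giving the result $d\simeq qE_0T^2/4m$ that holds without a magnetic field.

We can turn this into a limit on voltage by a Schwarz-lemma argument. Consider any electrodes that leave the slab $|z|<h$ empty and keep $|\phi|\leq V_0$ within it. At a given point, put $x=0$ and take the $x$ axis along the radial field. The function $\phi_{\rm odd}=[\phi(x,y,z)-\phi(-x,y,z)]/2$ is harmonic, is bounded by $V_0$ and vanishes at $x=0$. The function $2V_0U$, from Eq.~(\ref{step}), also vanishes at $x=0$ and equals $V_0$ on both faces of the half-slab $x>0$. The maximum principle for bounded harmonic functions gives $|\phi_{\rm odd}|\leq2V_0U$ there. Differentiating at $x=0$,
\begin{equation}
|{\cal E}|\leq\frac{V_0}{h\cos(\pi z/2h)}.
\end{equation}
A single step attains this value. Combining it with Eq.~(\ref{limit}), {\em no pad layout and no waveform can move an ion a distance $d$ in the midplane, from rest to rest in a time $T$, with a peak voltage below}
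\begin{equation}
V_*=\frac{hB\omega_cd}{\Lambda(\omega_cT/2)}.\label{vstar}
\end{equation}
The Lorentz force is linear in the velocity, so Ehrenfest's theorem makes Eq.~(\ref{limit}) exact for the mean position of a wave packet, with $E_0$ a bound on $|\langle{\cal E}\rangle|$.

Now drive the four-signal trap along the path generated by Eq.~(\ref{opt}), for which $hE_0=V_*$. By Eq.~(\ref{volt}), {\em it performs the transfer for every distance, direction and duration with}
\begin{equation}
V\leq2.7\,V_*+2.6\,\kappa h^2,\label{final}
\end{equation}
{\em and it preserves the motional state to the accuracy (\ref{err}).}

\subsection{An example for QIP}

Take $^9$Be$^+$ with $B=3$\,T, $\omega_c=2\pi\times5.12$\,MHz and $\omega_z=2\pi\times2.5$\,MHz, as in \cite{Jain24}. Let $h=150\,\mu$m, close to the ion--electrode distance in that experiment. We shift the four-signal trap by one period, $d=600\,\mu$m, in the time $T=\pi/\omega_c=98$\,ns. This is half the duration of a cycloid hop.

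Equation (\ref{Lam}) gives $2\leq\Lambda\leq2.344$, so $V_*$ lies between 3.7 and 4.35\,V. Since $\kappa h^2=0.26$\,V, Eq.~(\ref{final}) gives $V\leq12.5$\,V. We then have $qVT/\hbar\leq1.86\times10^9$ and $\sigma<17.5$\,nm. By Eq.~(\ref{mom}), $\mu_3\leq1.11\times10^{-11}$ and $\mu_4\leq3.7\times10^{-15}$. For an ion starting in its motional ground state, Eq.~(\ref{err}) bounds the probability of any excitation by
\[
\epsilon^2<1.1\times10^{-4}.
\]
For an eight-signal trap of order four with the same $h$ and $T$, it gives $\epsilon<3\times10^{-10}$ per volt of $V$. We have shown that $V$ is finite for that design but have not evaluated it.

Every cell carries a copy of the well, so the same signals shift a whole register. The Coulomb interaction depends only on relative positions and is unchanged in the moving frame. It can therefore be included in $H_0$, and the bound (\ref{err}) is then summed over the ions, using the moments of the interacting state. Such a shift presents any chosen ion to a fixed processing zone, as the hybrid processor of \cite{CP} requires.

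These designs have costs. They need shaped waveforms and a summing network, whereas the hop needs only switches. As in other diabatic schemes, the drive must have a relative accuracy of order $\sigma/d$ or better if the ion is to remain near its ground state. The field (\ref{opt}) also switches on and off abruptly. Any smoother path can be used in Eq.~(\ref{wave}), with its voltage and error bounded by Eqs.~(\ref{volt}) and (\ref{err}). Finally, the minimum of $2k$ signals applies to wells of fixed shape. It does not cover schemes that let the well deform and undo the effect later.

\section{Conclusions}

We have shown that exactly $2k$ signals are needed to move a lattice of Penning wells along arbitrary paths across the magnetic field while keeping their shape fixed to order $k$. Pads on two planes reach this minimum, and a single plane gives three-dimensional motion with $4k$ signals. We have also found the fastest transfer for a given field and a lower bound on the voltage for any two-plane layout. A four-signal trap with closed-form waveforms comes within a factor 2.7 of this bound, apart from the trapping term. It is not tied to the cyclotron period, and its motional error is bounded explicitly. The effects of electrode gaps, voltage errors and noise remain to be assessed for a real device.

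\end{document}
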